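\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathscr S}
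\newcommand{\sR}{\mathscr R}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Equivalence and rigidity for fractional parabolic SPDEs]{Equivalence of measures and rigidity for fractional parabolic stochastic evolution equations observed on a window}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which features of the equation $(\partial_t+A)^\gamma X=\dot W^Q$ are identified by one realization of its solution on a bounded space--time window $I\times U$, where $U$ has dimension $d$. Near $U$, the operators $A$ and $Q$ are elliptic pseudodifferential operators, and $A$ has order $m>0$. They need not commute, and no smoothness is required elsewhere. Two such equations induce equivalent Gaussian measures if and only if they have the same $\gamma$, their noise covariances coincide on $U\times U$, and the difference of their drifts has order less than $(m-d)/2$ on $U$. We also characterize when one model is asymptotically optimal for linear prediction under the other.

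These results settle the identifiability of nonstationary spatiotemporal Whittle--Mat\'ern fields on interior windows, in every dimension. If $Q=L^{-\alpha}$ for a second-order operator $L$ and $\alpha>0$ is not an integer, the answer is global: one realization on an arbitrarily small window determines the heat kernel of $L$ on $U\times U$ and hence, for a smooth complete manifold, the entire manifold up to isometry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

In the SPDE approach to spatial statistics \cite{LRL}, a Gaussian random field is specified by an equation instead of a covariance function. The extension of this approach to space and time leads to
\begin{equation}\label{eq:spde}
(\partial_t+A)^\gamma X(t)=\dot W^Q(t),\qquad \gamma\in(0,\infty).
\end{equation}
The main example is $A=L^\beta$, $Q=\widetilde L^{-\alpha}$, where $L$ and $\widetilde L$ are of the form $\kappa^2-\nabla\cdot(a\nabla)$. This model was proposed by Lindgren, Bakka, Bolin, Krainski and Rue \cite{LBBKR}. Kirchner and Willems \cite{KW} developed a solution theory for \eqref{eq:spde} with a general semigroup generator, and they showed how $\alpha,\beta,\gamma$ control smoothness and covariance. Variants with $\gamma=1$ and an advection term are used in \cite{CARD,SKS}.

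Such models are meant to be fitted to data. The data usually consist of a single realization, recorded in a bounded region $U$ during a bounded time interval $I$. As the observations fill the window $I\times U$, two questions arise.
\begin{enumerate}[label=\arabic*.,leftmargin=1cm]
\item Which features of $(\gamma,A,Q)$ can be recovered?
\item Which features must be specified correctly for linear prediction to be asymptotically optimal?
\end{enumerate}
Both questions concern the Gaussian measures induced on the window \cite{Stein}. Two such measures are either equivalent or mutually singular. A parameter is called \emph{microergodic} if different values always give singular measures, and only microergodic parameters can be estimated consistently.

For purely spatial fields much is known. The Mat\'ern range parameter is not microergodic for $d\le3$ \cite{Zhang}, whereas it is for $d\ge5$ \cite{Anderes} and for $d=4$ \cite{Pillai}. Castruccio \cite{Castruccio} has recently unified these results for stationary fields whose spectral density is comparable to a power of the frequency and has a power-law expansion. Bolin and Kirchner \cite{BK} answered both questions for nonstationary Whittle--Mat\'ern fields observed on their whole domain, using the prediction criterion of \cite{KB}. In all of these results the identifiable features are local.

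For \eqref{eq:spde} the picture is much less complete. Results for particular space--time and product covariance families, such as \cite{IpLi,Ying}, rely on stationarity. The theorem of \cite{Castruccio} does not apply, since parabolic spectral densities in general decay at different rates in different directions. The statistical theory of SPDEs treats $\gamma=1$. If the whole solution is observed, Girsanov's theorem is available, and a perturbation of the drift is detectable when its order is at least $(m-d)/2$; see Huebner and Rozovskii \cite{HR} for diagonalizable equations and \cite{LR,MR} for extensions. Estimators based on local measurements are constructed in \cite{AR}. For fractional $\gamma$ the solution is in general not Markovian \cite{KWMarkov}, and even for $\gamma=1$ its restriction to $U$ does not solve a closed equation. To our knowledge, no necessary and sufficient condition for equivalence on a window has been available for nonstationary models of the form \eqref{eq:spde}.

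\subsection{Contributions}

We answer both questions for all $\gamma>0$, all dimensions and all windows near whose closure the operators are smooth. The operators $A$ and $Q$ need not commute, $A$ need not be self-adjoint, and the two models may be posed on different domains. Theorem~\ref{thm:main} states that the measures are equivalent precisely when
\[
\gamma=\gamma',\qquad Q=Q'\ \text{on }U\times U,\qquad \operatorname{ord}(A-A')<\tfrac{m-d}{2}\ \text{on }U .
\]
It also gives the corresponding conditions for prediction. Thus finitely many terms of the symbol of the drift are identifiable, whereas the noise covariance is identifiable \emph{exactly}, including its smooth part away from the diagonal. Theorem~\ref{thm:recover} provides explicit estimators of $\gamma$ and $Q$.

For Whittle--Mat\'ern fields with $A=cL^\beta$ and $Q=\sigma^2L^{-\alpha}$, this leads to three regimes.
\begin{enumerate}[(a),leftmargin=1cm]
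\item If $\alpha=0$, only local features are identifiable, and $\kappa^2|_U$ is among them if and only if $d+2\beta\ge4$.
\item If $\alpha\in\N$, then $\kappa^2|_U$ is identifiable in every dimension. Apart from scalar parameters, the identifiable object is the Green's function of $L^\alpha$ on $U\times U$.
\item If $\alpha\notin\N_0$, any two distinct laws are mutually singular. On a smooth complete manifold, one realization on the window determines the manifold and the potential everywhere.
\end{enumerate}
In particular, the inconsistency phenomenon of \cite{Zhang} disappears as soon as the noise is colored. Moreover, a Dirichlet boundary is then detected from every window, however distant it is (Example~\ref{ex:boundary}).

Several ingredients come from earlier work. The exponent $(m-d)/2$ is that of \cite{HR}. For $\gamma=1$, the recovery of $Q$ is the classical quadratic variation argument. Tapered Fourier modes are used to prove singularity in \cite{Castruccio,Pillai}. The step from $L^{-\alpha}$ to the heat kernel adapts the argument of Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU}, see also \cite{CO,Feiz}. The step from the heat kernel to the manifold is quoted from Saksala and Shedlock \cite{SS}, who extend \cite{HLOS}. The main new work is the proof that the three conditions above describe \emph{all} the information in the window. It uses a localization of $(\partial_t+A)^{-\gamma}$ that remains valid up to $\partial U$, and it exploits causality where one would otherwise use Girsanov's theorem.

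\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls facts on pseudodifferential operators and Gaussian measures. The general classification is stated and proved in Section~\ref{sec:general}. Section~\ref{sec:WM} is devoted to spatiotemporal Whittle--Mat\'ern fields and their rigidity. Two auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We set $\C_+:=\{z\in\C:\Re z\ge0\}$ and $\jb z:=1+|z|$. The symbols $\lesssim$ and $\eqsim$ denote one-sided and two-sided bounds up to constants. Real Hilbert spaces and operators are complexified without a change of notation.

Throughout, $\cN$ is a closed Riemannian manifold of dimension $d\ge1$, and $U,\cO\subseteq\cN$ are non-empty open sets with $\overline U\subseteq\cO$. No regularity of $\partial U$ is needed. The manifold $\cN$ is only an auxiliary device; if $\cO$ is a bounded subset of $\R^d$, a large flat torus will do. We put $\Lambda:=(1-\Delta_\cN)^{1/2}$ and write $H^s$ for the Sobolev space on $\cN$ with norm $\|u\|_s:=\|\Lambda^su\|_{L^2}$. The pairing $(\cdot,\cdot)$ extends the inner product of $L^2:=L^2(\cN)$.

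The time axis is $J=(0,\infty)$ or $J=\R$, and $I=(t_0,t_1)\subseteq J$ is a bounded non-empty interval. The space of test functions is $\cT:=C_c^\infty(I\times U;\C)$.

\subsection{Pseudodifferential operators}

We use the standard calculus on $\cN$, see \cite{Shubin}. By $\Psi^r$ we denote the scalar operators whose local symbols have an asymptotic expansion in homogeneous \emph{terms} of real degrees $r\ge r_0>r_1>\dots\to-\infty$.

An operator has \emph{order at most $r$ on $U$} if all terms of degree greater than $r$ vanish over $U$. It has \emph{order less than $r$ on $U$} if it has order at most $r'$ on $U$ for some $r'<r$. It is \emph{flat} if all of its terms vanish over $U$, that is, if its kernel is smooth on $U\times U$. These notions are invariant under taking adjoints. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:flat}
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
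\item The flat operators form a two-sided ideal in $\bigcup_r\Psi^r$.
\item An operator of order at most $r$ on $U$ can be written as $B+F$, where $B\in\Psi^r$ and $F$ annihilates $C_c^\infty(U)$. In particular, $F$ is flat.
\item If $F$ is flat, then $\|Ff\|_s\lesssim_s\|f\|_{-s}$ for all $s\ge0$ and $f\in C_c^\infty(U)$.
\end{enumerate}
\end{lemma}

We also recall the action on plane waves. Let $w$ be smooth with compact support in a chart, and let $e_\xi(x):=e^{i\xi\cdot x}$. Consider a sequence of frequencies with $\lambda:=|\xi|\to\infty$ and $\xi/\lambda\to\eta$. For sequences of functions, write $u\approx v$ if $\|u-v\|_s=o(\lambda^s)$ for every $s\in\R$. If $B\in\Psi^r$ and $b$ is its term of degree $r$, then
\begin{equation}\label{eq:plane}
\|we_\xi\|_s\lesssim_s\lambda^s\quad(s\in\R),\qquad \lambda^{-r}B(we_\xi)\approx b(\cdot,\eta)\,we_\xi .
\end{equation}

\subsection{Gaussian measures}

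Let $Z$ be a centered real Gaussian field, linearly indexed by $C_c^\infty(I\times U;\R)$. Let $\mu$ be its law on the cylindrical $\sigma$-algebra. We extend $Z$ linearly to $\cT$ and define $C(\varphi,\psi):=\E[Z(\varphi)\overline{Z(\psi)}]$. Let $\cV$ be the Hausdorff completion of $\cT$ with respect to $C$. A bounded form on $\cV$ is called compact or Hilbert--Schmidt if the operator representing it is.

For a second field with law $\mu'$ and covariance $C'$, the Feldman--H\'ajek theorem \cite[Chapter~III]{IR} states the following. The measures $\mu$ and $\mu'$ are equivalent if and only if $C'(\varphi,\varphi)\eqsim C(\varphi,\varphi)$ on $\cT$ and $C'-C$ is Hilbert--Schmidt on $\cV$. Otherwise they are mutually singular.

\begin{definition}
We call $\mu$ and $\mu'$ \emph{prediction equivalent} if $C'(\varphi,\varphi)\eqsim C(\varphi,\varphi)$ on $\cT$ and $C'-c_*C$ is compact on $\cV$ for some $c_*\in(0,\infty)$.
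\end{definition}

This is the condition of Kirchner and Bolin \cite[Section~3]{KB}. For continuous, strictly positive definite covariance functions on a compact connected metric space, they prove that it is necessary and sufficient for linear prediction under $\mu'$ to be uniformly asymptotically optimal under $\mu$, along all sequences of observations that yield consistent predictors.

\section{Analysis of the laws on a window}\label{sec:general}

\subsection{The setting}

Let $H$ be a real separable Hilbert space which contains $L^2(\cO)$ as a closed subspace. For a real $\chi\in C_c^\infty(\cO)$, the letter $\chi$ also denotes the multiplication operator $L^2\to H$ and its adjoint $H\to L^2$. A \emph{model} consists of such a space $H$, a number $\gamma\in(0,\infty)$ and operators $A,Q$ on $H$ with the following properties.

\begin{assumption}\label{ass}
\begin{enumerate}[(i),leftmargin=1cm]
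\item The operator $A$ is densely defined and $\|(z+A)^{-1}\|\lesssim\jb z^{-1}$ on $\C_+$. Equivalently, $-A$ generates an exponentially stable analytic semigroup $(S(t))_{t\ge0}$.
\item There are $m>0$ and $P\in\Psi^m$, whose term of degree $m$ has strictly positive real part, such that the following holds. If $\chi,\chi_1\in C_c^\infty(\cO)$ and $\chi_1=1$ near $\supp\chi$, then every $u\in C^\infty(\cN)$ satisfies $\chi u\in\mathsf D(A^*)$ and
\[
\|A^*\chi u-\chi_1P\chi u\|_H\lesssim_{s,\chi,\chi_1}\|u\|_{-s}\qquad\forall s\ge0 .
\]
\item The operator $Q$ is bounded, self-adjoint and non-negative. There is $\alpha\ge0$ such that, for every $\chi\in C_c^\infty(\cO)$, we have $\chi Q\chi\in\Psi^{-2\alpha}$ and $\|\chi u\|_{-\alpha}\lesssim_\chi\|Q^{1/2}u\|_H$ for all $u\in H$.
\end{enumerate}
\end{assumption}

Part (i) is the analytic setting of \cite{KW}. Parts (ii) and (iii) say that $A$ and $Q$ are elliptic pseudodifferential operators on $\cO$. They are verified for Whittle--Mat\'ern fields in Section~\ref{sec:WM}. Part (iii) implies
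\begin{equation}\label{eq:Qell}
(Qf,f)_H\eqsim\|f\|_{-\alpha}^2\qquad\forall f\in C_c^\infty(U).
\end{equation}

Let $W$ be a cylindrical Wiener process on $H$, two-sided if $J=\R$. For $\varphi\in\cT$ we set
\begin{gather*}
\cG\varphi(s):=\frac1{\Gamma(\gamma)}\int_s^\infty(t-s)^{\gamma-1}S(t-s)^*\varphi(t)\rd t,\\
Z(\varphi):=\int_J\bigl(Q^{1/2}\cG\varphi(s),\mathrm dW(s)\bigr)_H,
\qquad
C(\varphi,\varphi)=\|Q^{1/2}\cG\varphi\|^2_{L^2(J;H)} .
\end{gather*}
This defines the solution of \eqref{eq:spde} as a generalized random field for every $\gamma>0$. It is stationary if $J=\R$, and it starts from zero if $J=(0,\infty)$. In the latter case, whenever the mild solution $Z_\gamma$ of \cite{KW} exists, we have $Z(\varphi)=\int_I(Z_\gamma(t),\varphi(t))_H\rd t$ for real $\varphi$, by \cite[Proposition~3.11]{KW}.

We denote the law of $Z$ by $\mu$. Objects belonging to a second model carry a prime; the sets $\cN,\cO,U,I,J$ are the same for both. For operators $T$ on $H$ and $T'$ on $H'$, we say that $T=T'$ \emph{on $U$} if $(Tf,h)_H=(T'f,h)_{H'}$ for all $f,h\in C_c^\infty(U)$.

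\subsection{Main results}

\begin{theorem}\label{thm:main}
Consider two models satisfying Assumption~\textup{\ref{ass}}.
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
\item The measures $\mu$ and $\mu'$ are equivalent if and only if $\gamma=\gamma'$, $Q=Q'$ on $U$, and $P-P'$ has order less than $(m-d)/2$ on $U$. Otherwise they are mutually singular.
\item The measures $\mu$ and $\mu'$ are prediction equivalent if and only if $\gamma=\gamma'$, $Q'=c_*Q$ on $U$ for some $c_*>0$, and $P-P'$ has order less than $m$ on $U$.
\end{enumerate}
\end{theorem}

In both cases the conditions force $m=m'$, and they force $\alpha=\alpha'$ by \eqref{eq:Qell}. They do not involve the interval $I$, and the two thresholds do not depend on $\gamma$ or $\alpha$.

\begin{remark}
Suppose that both solutions are mean-square continuous random fields on $I\times U$. Then the values at any dense sequence of points generate the same Gaussian spaces as the variables $Z(\varphi)$. Theorem~\ref{thm:main} therefore also describes the laws of point observations under infill asymptotics.
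\end{remark}

The order $\gamma$ and the noise covariance can be read off from a single path.

\begin{theorem}\label{thm:recover}
Let Assumption~\textup{\ref{ass}} hold. Take real functions $\psi\in C_c^\infty(I)$ and $f\in C_c^\infty(U)$ with $\|\psi\|_{L^2(I)}=1$ and $f\ne0$. Set $\varphi_k(t,x):=\psi(t)e^{-ikt}f(x)$ and
\[
V_n:=\frac1n\sum_{k=n+1}^{2n}|Z(\varphi_k)|^2,\qquad
\widehat\gamma_n:=\frac12\log_2\frac{V_n}{V_{2n}},\qquad
\widehat Q_n:=\frac{n^{2\widehat\gamma_n}V_n}{\int_1^2x^{-2\widehat\gamma_n}\rd x}.
\]
Then, almost surely, as $n\to\infty$ through the powers of two,
\[
|\widehat\gamma_n-\gamma|+|\widehat Q_n-(Qf,f)_H|=O\bigl(n^{-1/2+\varepsilon}\bigr)\qquad\forall\varepsilon>0 .
\]
\end{theorem}

Using countably many functions $f$ and polarization, one recovers $Q$ on $U$ almost surely. The rest of this section contains the proofs. We first localize the operator $(z+A^*)^{-\gamma}$, then identify the space $\cV$, and finally compare two covariances.

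\subsection{Localization of the fractional resolvent}

By G{\aa}rding's inequality, we can add to $P$ a multiple of a finite-rank spectral projection of $\Lambda$ so that
\begin{equation}\label{eq:coercive}
\Re(Pu,u)\gtrsim\|u\|_{m/2}^2 .
\end{equation}
This affects neither the terms of $P$ nor Assumption~\ref{ass}(ii), and we assume \eqref{eq:coercive} from now on. For $z\in\C_+$ we put
\begin{gather*}
G(z):=(z+A^*)^{-\gamma},\qquad g(z):=(z+1)^{-\gamma},\\
R(z):=(z+P)^{-1},\qquad G_P(z):=(z+P)^{-\gamma}.
\end{gather*}

Fix an integer $n>\gamma$. If $-B$ generates an exponentially stable semigroup, then $(z+B)^{-\gamma}$ is obtained by applying
\begin{equation}\label{eq:I}
\cI M(z):=\frac{\Gamma(n)}{\Gamma(\gamma)\Gamma(n-\gamma)}\int_0^\infty\tau^{n-1-\gamma}M(z+\tau)\rd\tau
\end{equation}
to $M(z)=(z+B)^{-n}$. This follows by writing both powers as Laplace transforms of the semigroup. Since $|z+\tau|\eqsim|z|+\tau$, the operation $\cI$ turns a bound $(|z|+w)^{-n-j}$ into a bound $(|z|+w)^{-\gamma-j}$, uniformly in $w\ge1$, for $j\in\{0,1\}$. We will combine it with the telescoping identity
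\begin{equation}\label{eq:tele}
\Theta(z+B_2)^{-n}-(z+B_1)^{-n}\Theta=\sum_{j+l=n+1}(z+B_1)^{-j}(B_1\Theta-\Theta B_2)(z+B_2)^{-l},
\end{equation}
where the sum runs over $j,l\ge1$.

We need two classes of operator families indexed by $z\in\C_+$. All families are required to be continuous on $\C_+$ and holomorphic in its interior when applied to a fixed smooth function; this will always be evident from their formulas. Let $\Pi_j$, $j\in\N_0$, be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$.

\begin{definition}
A family of continuous operators $M(z)$ on $C^\infty(\cN)$ belongs to $\sS(\theta,r)$ if, for every $\ell\in\N$,
\[
\|\Pi_jM(z)\Pi_k\|_{L^2\to L^2}\lesssim_\ell2^{-\ell|j-k|}\bigl(|z|+2^{km}\bigr)^\theta\,2^{kr}.
\]
A family $E(z)\colon C_c^\infty(U)\to Y$, with $Y$ a Hilbert space, belongs to $\sR(\theta;Y)$ if $\|E(z)f\|_Y\lesssim_s\jb z^\theta\|f\|_{-s}$ for every $s\ge0$. We write $\sR(\theta):=\bigcap_s\sR(\theta;H^s)$.
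\end{definition}

The proof of the following lemma is also deferred to Appendix~\ref{app}.

\begin{lemma}\label{lem:classes}
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
\item We have $\sS(\theta,r)\sS(\theta',r')\subseteq\sS(\theta+\theta',r+r')$, and $\sS(\theta,r)\subseteq\sS(\theta+l,r-lm)$ for $l\ge0$.
\item If $M\in\sS(\theta,r)$ and $\theta\le0$, then $\|M(z)u\|_s\lesssim_s\jb z^\theta\|u\|_{s+r}$ for all $s\in\R$.
\item We have $\Psi^r\subseteq\sS(0,r)$. For every $\theta\in\R$, the families $(z+\Lambda^m)^\theta$ and $(z+P)^\theta$ are well defined and belong to $\sS(\theta,0)$.
\end{enumerate}
\end{lemma}

The next result shows that everything which happens away from $U$ is smoothing in space and gains one power of $z$.

\begin{lemma}\label{lem:local}
Let Assumptions~\textup{\ref{ass}(i),(ii)} and \eqref{eq:coercive} hold.
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
\item If $F$ is flat, then $FR^l\in\sR(-l)$ for all $l\in\N_0$, and $F(G_P-g)\in\sR(-\gamma-1)$.
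\item If $\chi\in C_c^\infty(\cO)$ equals one near $\overline U$, then $E:=G-\chi G_P\in\sR(-\gamma-1;H)$.
\item Let $P'$ belong to a second model with $\gamma'=\gamma$, and let $P-P'=B+F$ with $B\in\Psi^r$ and $F$ flat. Set
\[
D:=\cI\sum_{j+l=n+1}R^jB(R')^l .
\]
Then $G_{P'}-G_P-D\in\sR(-\gamma-1)$. If $m=m'$, then $D\in\sS(-\gamma-1,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We prove the first claim by induction on $l$, for all flat operators at once. The case $l=0$ is Lemma~\ref{lem:flat}(c). Let $l\ge1$ and let $F\in\Psi^r$ be flat. The operators $F_0:=F$ and $F_{j+1}:=[P,F_j]$ are flat, and $F_j\in\Psi^{r+j(m-1)}$. Iterating the identity $FR=RF+R[P,F]R$ gives, for every $k\in\N$,
\[
FR^l=\sum_{j=0}^{k-1}R^{j+1}F_jR^{l-1}+R^kF_kR^l .
\]
The sum lies in $\sR(-l)$ by the induction hypothesis and Lemma~\ref{lem:classes}(b). The last term belongs to $\sS(-k-l,r+k(m-1))\subseteq\sS(-l,r-k)$. Since $k$ is arbitrary, $FR^l\in\sR(-l)$.

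Next, \eqref{eq:tele} with $B_1=1$, $B_2=P$ and $\Theta$ the identity yields
\[
F\bigl(R^n-(z+1)^{-n}\bigr)=\sum_{j+l=n+1}(z+1)^{-j}F(1-P)R^l\in\sR(-n-1),
\]
because $F(1-P)$ is flat. Applying $\cI$ proves the second claim.

(b) By Assumption~\ref{ass}(ii), we have $A^*\chi-\chi P=\chi_1[P,\chi]+T$ on $C^\infty(\cN)$, where $T$ is bounded from every $H^{-s}$ to $H$. The commutator is flat. Hence $(A^*\chi-\chi P)R^l\in\sR(-l;H)$ by (a). Now \eqref{eq:tele} with $B_1=A^*$, $B_2=P$, $\Theta=\chi$ and Assumption~\ref{ass}(i) show that $\chi R^n-(z+A^*)^{-n}\chi\in\sR(-n-1;H)$. Apply $\cI$, and note that $\chi f=f$ for $f\in C_c^\infty(U)$.

(c) By \eqref{eq:tele}, $G_{P'}-G_P-D=\cI\sum_{j+l=n+1}R^jF(R')^l$. This lies in $\sR(-\gamma-1)$ by (a), applied to $P'$. If $m=m'$, then $R^jB(R')^l\in\sS(-n-1,r)$, which gives the last claim.
\end{proof}

\subsection{The covariance form}

We use the transform $\widehat\varphi(z):=\int_\R e^{zt}\varphi(t)\rd t$ in time. For a family $M$, let $M[\varphi]$ be the function whose transform on the imaginary axis is $M(i\omega)\widehat\varphi(i\omega)$. With this notation, $\cG\varphi=G[\varphi]$.

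By the Paley--Wiener theorem, the operators $M[\,\cdot\,]$ are anticausal. In particular, $M[\varphi]$ vanishes for $t>t_1$ if $\varphi\in\cT$. Moreover, if $K$ is a uniformly bounded family of operators between Hilbert spaces, then
\begin{equation}\label{eq:causal}
\mathbf 1_JK[v]=\mathbf 1_JK[\mathbf 1_Jv],\qquad
\|e^{\rho t}K[v]\|_{L^2(J)}\le\sup_{\Re z=\rho}\|K(z)\|\,\|e^{\rho t}v\|_{L^2(J)}
\end{equation}
for all $\rho\ge0$ and all square-integrable $v$ which vanish for $t>t_1$.

Our reference norms on $\cT$ are, for $\rho>-1$,
\[
\tn\varphi_\rho:=\|e^{\rho t}G_\Lambda[\varphi]\|_{L^2(J;L^2)},\qquad G_\Lambda(z):=\Lambda^{-\alpha}(z+\Lambda^m)^{-\gamma},
\]
and we abbreviate $\tn\varphi:=\tn\varphi_0$.

\begin{lemma}\label{lem:weights}
For every $\rho>-1$ we have $\tn\varphi_\rho\eqsim_\rho\tn\varphi$ on $\cT$.
\end{lemma}

\begin{proof}
If $J=(0,\infty)$, the integration extends only over $(0,t_1)$ and the claim is clear. Let $J=\R$. Since $\Lambda\ge1$, Plancherel's theorem gives $\tn\varphi_\rho\eqsim_\rho\mathsf n(e^{\rho t}\varphi)$, where
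\[
\mathsf n(\varphi)^2:=\int_\R\bigl\|\Lambda^{-\alpha}(|\omega|+\Lambda^m)^{-\gamma}\widehat\varphi(i\omega)\bigr\|_0^2\rd\omega .
\]
For $w\ge1$ we have $(|\omega|+w)^{-\gamma}\le\jb{\omega-\omega'}^\gamma(|\omega'|+w)^{-\gamma}$. By Young's inequality, multiplication by any function in $C_c^\infty(\R)$ is therefore bounded with respect to $\mathsf n$. On $I$, both $e^{\rho t}$ and $e^{-\rho t}$ coincide with such functions.
\end{proof}

In the next lemma, $\cT$ carries the norm $\tn{\cdot}$, and the constants do not depend on $\rho\ge0$.

\begin{lemma}\label{lem:HS}
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
\item If $M\in\sS(-\gamma,0)$, then $\|e^{\rho t}M[\varphi]\|_{L^2(J;H^{-\alpha})}\lesssim\tn\varphi_\rho$.
\item If $M\in\sS(-\gamma-1,r)$, then $\varphi\mapsto M[\varphi]\in L^2(J;H^{-\alpha})$ is compact for $r<m$, and Hilbert--Schmidt for $r<(m-d)/2$.
\item If $E\in\sR(-\gamma-1;Y)$, then $\varphi\mapsto E[\varphi]\in L^2(J;Y)$ is Hilbert--Schmidt, and $\|e^{\rho t}E[\varphi]\|_{L^2(J;Y)}\lesssim(1+\rho)^{-1}\tn\varphi_\rho$.
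\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Lambda^{-\alpha}M=KG_\Lambda$ with $K\in\sS(0,0)$, so that \eqref{eq:causal} applies.

(b) Set $K_r(z):=\Lambda^r(z+\Lambda^m)^{-1}$. Then $\Lambda^{-\alpha}M=KK_rG_\Lambda$ with $K\in\sS(0,0)$. By \eqref{eq:causal}, it suffices to consider the map $\varphi\mapsto K_r[\mathbf 1_JG_\Lambda[\varphi]]$. Write
\[
\mathbf 1_JG_\Lambda[\varphi]=\varpi v,\qquad\varpi(t):=e^{t/2}\mathbf 1_{(-\infty,t_1]}(t),
\]
where $v:=e^{-t/2}\mathbf 1_JG_\Lambda[\varphi]$. By Lemma~\ref{lem:weights}, $\|v\|_{L^2(\R;L^2)}=\tn\varphi_{-1/2}\lesssim\tn\varphi$.

Let $\lambda_j$ be the eigenvalues of $\Lambda$. In an eigenbasis, $v\mapsto K_r[\varpi v]$ is block diagonal. Its $j$th block is multiplication by $\varpi$, followed by convolution with $\lambda_j^re^{\lambda_j^mt}\mathbf 1_{(-\infty,0)}(t)$. This block has operator norm at most $\|\varpi\|_\infty\lambda_j^{r-m}$, and its squared Hilbert--Schmidt norm equals $\frac12\|\varpi\|^2_{L^2(\R)}\lambda_j^{2r-m}$. Both claims follow from Weyl's law $\lambda_j\eqsim j^{1/d}$.

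(c) Let $s:=\alpha+d+(\gamma+1)m$, and let $\Pi$ be the orthogonal projection of $H^{-s}$ onto the closure of $C_c^\infty(U)$. We extend $E(z)$ to this closure by continuity. The family
\[
K(z):=E(z)\,\Pi\,\Lambda^{\alpha+d}(z+\Lambda^m)^{\gamma+1}\colon L^2\to Y
\]
is uniformly bounded, and $E=KK_{-d}G_\Lambda$ on $C_c^\infty(U)$. The Hilbert--Schmidt property follows as in (b), since $-d<(m-d)/2$. The weighted bound follows from \eqref{eq:causal}, since $\|K_{-d}(z)\|\le(1+\Re z)^{-1}$.
\end{proof}

From now on we fix a real $\chi\in C_c^\infty(\cO)$ with $\chi=1$ near $\overline U$, and we set $q:=\chi Q\chi\in\Psi^{-2\alpha}$. Then $\|Q^{1/2}\chi u\|_H^2=(qu,u)\lesssim\|u\|_{-\alpha}^2$.

\begin{proposition}\label{prop:norm}
Under Assumption~\textup{\ref{ass}}, we have $C(\varphi,\varphi)\eqsim\tn\varphi^2$ on $\cT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(b), $\cG\varphi=\chi G_P[\varphi]+E[\varphi]$. The upper bound thus follows from Lemma~\ref{lem:HS}(a),(c).

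For the lower bound, we use that $1-\chi^2$ is flat and annihilates $C_c^\infty(U)$. On this space,
\[
G_P=\chi G+E_1,\qquad E_1:=(1-\chi^2)(G_P-g)-\chi E\in\sR(-\gamma-1;L^2),
\]
by Lemma~\ref{lem:local}(a),(b). Furthermore, $G_\Lambda=K\Lambda^{-\alpha}G_P$ with $K\in\sS(0,0)$. Using \eqref{eq:causal}, Assumption~\ref{ass}(iii) and Lemma~\ref{lem:HS}(c), we obtain
\[
\tn\varphi_\rho\lesssim\|e^{\rho t}G_P[\varphi]\|_{L^2(J;H^{-\alpha})}
\lesssim\|e^{\rho t}Q^{1/2}\cG\varphi\|_{L^2(J;H)}+(1+\rho)^{-1}\tn\varphi_\rho,
\]
uniformly in $\rho\ge0$. We fix $\rho$ so large that the last term can be absorbed. Since $\cG\varphi$ vanishes for $t>t_1$, this gives $\tn\varphi_\rho\lesssim e^{\rho t_1}C(\varphi,\varphi)^{1/2}$. Lemma~\ref{lem:weights} completes the proof.
\end{proof}

We can now isolate the leading part of the difference of two covariances.

\begin{proposition}\label{prop:compare}
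Consider two models with $\gamma=\gamma'$ and $Q=Q'$ on $U$. Let $B$ and $D$ be as in Lemma~\textup{\ref{lem:local}(c)}. Then, for $\varphi\in\cT$,
\begin{equation}\label{eq:compare}
\begin{split}
(C'-C)(\varphi,\varphi)={}&\Re\int_J\bigl(q'D[\varphi],(G_P+G_{P'})[\varphi]\bigr)\rd t\\
&+\sum_{i=1}^4\Re\bigl(E_i[\varphi],M_i\varphi\bigr)_{L^2(J;Y_i)} .
\end{split}
\end{equation}
Here the $Y_i$ are Hilbert spaces, $E_i\in\sR(-\gamma-1;Y_i)$, and the $M_i$ are linear maps with $\|M_i\varphi\|_{L^2(J;Y_i)}\lesssim\tn\varphi+\tn\varphi'$.
\end{proposition}

\begin{proof}
Recall that $\alpha=\alpha'$. We repeatedly use the identity $(Tu,u)-(Tv,v)=\Re(T(u-v),u+v)$ for symmetric $T$. The bounds on the maps $M_i$ all follow from Lemma~\ref{lem:HS}(a),(c).

By Lemma~\ref{lem:local}(b),
\[
C(\varphi,\varphi)=\int_J(qG_P[\varphi],G_P[\varphi])\rd t+\Re\bigl(E[\varphi],Q(2\chi G_P+E)[\varphi]\bigr)_{L^2(J;H)},
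\]
and likewise for $C'$. This accounts for two of the four remainder terms.

Next we replace $q$ by $q'$ in the integral. The kernel of $F:=q'-q$ vanishes on $U\times U$. Hence $F$ is flat, and $(Fg[\varphi],g[\varphi])=0$ at every time. With $s:=\alpha+\gamma m$, it follows that
\[
(FG_P[\varphi],G_P[\varphi])=\Re\bigl(\Lambda^sF(G_P-g)[\varphi],\Lambda^{-s}(G_P+g)[\varphi]\bigr).
\]
This is the third remainder term, because of Lemma~\ref{lem:local}(a) and because $\Lambda^{-\gamma m}(G_P+g)\in\sS(-\gamma,0)$. Finally,
\[
(q'G_{P'}[\varphi],G_{P'}[\varphi])-(q'G_P[\varphi],G_P[\varphi])
=\Re\bigl(q'(G_{P'}-G_P)[\varphi],(G_P+G_{P'})[\varphi]\bigr).
\]
By Lemma~\ref{lem:local}(c), this produces the leading term and the fourth remainder term, with $E_4:=\Lambda^\alpha q'(G_{P'}-G_P-D)$ and $M_4\varphi:=\Lambda^{-\alpha}(G_P+G_{P'})[\varphi]$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:recover}}

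Since $f\in\mathsf D(A^*)$, the formulas \eqref{eq:I} and \eqref{eq:tele} with $B_1=A^*$ and $B_2=1$ give $\|G(z)f-g(z)f\|_H\lesssim\jb z^{-\gamma-1}$. For $k\in\Z$, the mean value theorem yields
\[
|g(i\omega)-g(ik)|+\jb\omega^{-\gamma-1}\lesssim\jb{\omega-k}^{\gamma+2}\jb k^{-\gamma-1}.
\]
As $\widehat\varphi_k(i\omega)=\widehat\psi(i(\omega-k))f$ and $\widehat\psi$ decays rapidly on the imaginary axis, we conclude that
\begin{equation}\label{eq:timepacket}
\|\cG\varphi_k-g(ik)\varphi_k\|_{L^2(\R;H)}\lesssim\jb k^{-\gamma-1}.
\end{equation}
The function $\varphi_k$ is supported in $J$. Therefore, for $n<|k|,|l|\le2n$,
\[
C(\varphi_k,\varphi_l)=g(ik)\overline{g(il)}\,\Bigl((Qf,f)_H\int_I\psi(t)^2e^{-i(k-l)t}\rd t+O(n^{-1})\Bigr).
\]
The integral equals one for $k=l$ and decays rapidly in $|k-l|$. By Gaussianity, the covariance of $|Z(\varphi_k)|^2$ and $|Z(\varphi_l)|^2$ is $|C(\varphi_k,\varphi_l)|^2+|C(\varphi_k,\varphi_{-l})|^2$. It follows that
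\[
\E[n^{2\gamma}V_n]=(Qf,f)_H\int_1^2x^{-2\gamma}\rd x+O(n^{-1}),\qquad
\operatorname{Var}(n^{2\gamma}V_n)=O(n^{-1}).
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $n^{2\gamma}V_n$ converges almost surely along the powers of two, with error $O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$. The limit is positive by \eqref{eq:Qell}. This proves the claim for $\widehat\gamma_n$. The claim for $\widehat Q_n$ follows, since $n^{2(\widehat\gamma_n-\gamma)}=1+O(n^{-1/2+\varepsilon}\log n)$. \qed

\subsection{The proof of Theorem~\ref{thm:main}}

Replacing $Q'$ by $Q'/c_*$ replaces $C'$ by $C'/c_*$. We use this to normalize $c_*$ to one.

\begin{proof}[Sufficiency]
The two models have the same $\gamma$, $m$ and $\alpha$, and thus the same reference norm. Proposition~\ref{prop:norm} gives $C'(\varphi,\varphi)\eqsim C(\varphi,\varphi)$. By Lemma~\ref{lem:flat}(b), we can write $P-P'=B+F$ with $F$ flat and $B\in\Psi^r$, where $r<(m-d)/2$ in case (a) and $r<m$ in case (b).

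Each term in \eqref{eq:compare} is of the form $\Re(T_1\varphi,T_2\varphi)$ with $T_2$ bounded on $\cV$. For the remainder terms, $T_1$ is Hilbert--Schmidt by Lemma~\ref{lem:HS}(c). For the leading term, we have $D\in\sS(-\gamma-1,r)$, and $q'$ is bounded from $H^{-\alpha}$ to $H^\alpha$. By Lemma~\ref{lem:HS}(b), $T_1$ is then Hilbert--Schmidt in case (a) and compact in case (b). The same is consequently true of $C'-C$.
\end{proof}

\begin{proof}[Necessity]
Suppose that the measures are prediction equivalent. This covers equivalent measures as well, with $c_*=1$.

\emph{Step 1: The order $\gamma$ and the noise.}
Let $\varphi_k$ be as in Theorem~\ref{thm:recover}. By \eqref{eq:timepacket}, $k^{2\gamma}C(\varphi_k,\varphi_k)\to(Qf,f)_H>0$, and similarly for the second model. Since $C'$ and $C$ are comparable, $\gamma=\gamma'$. The isometry $\varphi\mapsto Q^{1/2}\cG\varphi\in L^2(J;H)$ maps $k^\gamma\varphi_k$ to a weakly null sequence, by \eqref{eq:timepacket} and the Riemann--Lebesgue lemma. Thus $k^\gamma\varphi_k\to0$ weakly in $\cV$. Compactness of $C'-c_*C$ gives $(Q'f,f)_{H'}=c_*(Qf,f)_H$, and polarization gives $Q'=c_*Q$ on $U$.

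We normalize $c_*=1$ and assume, by symmetry, that $m\ge m'$. If $P-P'$ is flat, we are done. Otherwise, let $r\le m$ be the largest degree of a term of $P-P'$ which does not vanish identically over $U$. Write $P-P'=B+F$ with $B\in\Psi^r$ and $F$ flat. We must show that $r<m$, and that $r<(m-d)/2$ if $C'-C$ is Hilbert--Schmidt.

\emph{Step 2: Choice of a point in phase space.}
Let $p$ and $p'$ be the terms of degree $m$ of $P$ and $P'$, so that $p'=0$ if $m'<m$. Let $b$ be the term of degree $r$ of $B$, and let $q_0$ be the term of degree $-2\alpha$ of $q'$. By \eqref{eq:Qell} and \eqref{eq:plane}, we have $q_0>0$ over $U$. For $\zeta\in\C_+\setminus\{0\}$ define
\begin{gather*}
\mathfrak h:=\Bigl(\cI\sum_{j+l=n+1}(\,\cdot+p)^{-j}(\,\cdot+p')^{-l}\Bigr)(\zeta),\\
\mathfrak s:=\Re\Bigl(b\,\mathfrak h\,\overline{\bigl((\zeta+p)^{-\gamma}+(\zeta+p')^{-\gamma}\bigr)}\Bigr).
\end{gather*}
The scalar versions of \eqref{eq:I} and \eqref{eq:tele} show that $(p-p')\mathfrak h=(\zeta+p')^{-\gamma}-(\zeta+p)^{-\gamma}$, and that $\mathfrak h=\gamma(\zeta+p)^{-\gamma-1}$ where $p=p'$. Over $U$ we therefore have
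\[
\mathfrak s=
\begin{cases}
|\zeta+p'|^{-2\gamma}-|\zeta+p|^{-2\gamma}&\text{if }r=m,\\
2\gamma|\zeta+p|^{-2\gamma}\Re\bigl(b/(\zeta+p)\bigr)&\text{if }r<m.
\end{cases}
\]

Fix a chart in $U$ and a point $(x_0,\eta)$ with $|\eta|=1$ at which $b\ne0$. Let $\zeta=i\vartheta$ with $\vartheta\in\R\setminus\{0\}$. In the two cases, $\mathfrak s(x_0,\eta,i\vartheta)$ vanishes exactly when
\[
2\vartheta\Im(p-p')+|p|^2-|p'|^2=0,\qquad\text{respectively}\qquad\Re(b\overline p)+\vartheta\Im b=0 .
\]
Since $\Re p>0$, $\Re p'\ge0$ and $b\ne0$, neither equation holds for all $\vartheta$. We fix $\vartheta\ne0$ with $\mathfrak s(x_0,\eta,i\vartheta)\ne0$. We then choose a real $f\in C_c^\infty(U)$, supported in the chart and close to $x_0$, such that
\[
\varsigma:=\int_Uq_0(x,\eta)\,\mathfrak s(x,\eta,i\vartheta)f(x)^2\rd x\ne0 .
\]

\emph{Step 3: Wave packets.}
Let $\psi$ be as in Theorem~\ref{thm:recover}. For $k=(\omega,\xi)\in\Z\times\Z^d$ and $\lambda:=|\xi|$, we now set $\varphi_k(t,x):=\psi(t)e^{-i\omega t}f(x)e_\xi(x)$. We claim that
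\begin{equation}\label{eq:limit}
\lambda^{2\alpha+2\gamma m+m-r}\,(C'-C)(\varphi_k,\varphi_k)\to\varsigma
\end{equation}
along every sequence with $\lambda\to\infty$, $\xi/\lambda\to\eta$ and $\omega/\lambda^m\to\vartheta$. In the rest of this step, symbols are evaluated at $(\cdot,\eta)$.

Suppose that $z\in\C_+$ and $z/\lambda^m\to\zeta\ne0$. Then $\lambda^mR(z)$ and $\lambda^mR'(z)$ are uniformly bounded on each $H^s$. Hence they preserve the relation $\approx$, and so does $\lambda^{-r}B$. By \eqref{eq:plane}, $\lambda^{-m}(z+P)\bigl((\zeta+p)^{-1}we_\xi\bigr)\approx we_\xi$. Applying $\lambda^mR(z)$ gives
\[
\lambda^mR(z)(we_\xi)\approx(\zeta+p)^{-1}we_\xi,
\]
and the same holds with $R'$ and $p'$. We compose these relations and substitute $\lambda^m\tau$ for $\tau$ in \eqref{eq:I}. The bound $\jb z^{-1}$ for the resolvents on $H^s$ justifies dominated convergence, which yields
\[
\lambda^{\gamma m}G_P(z)(fe_\xi)\approx(\zeta+p)^{-\gamma}fe_\xi,\qquad
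\lambda^{\gamma m+m-r}D(z)(fe_\xi)\approx b\,\mathfrak h\,fe_\xi,
\]
together with the analog of the first relation for $G_{P'}$.

We apply this with $z=i(\omega+\theta)$ for fixed $\theta\in\R$, so that $\zeta=i\vartheta$ and $\widehat\varphi_k(z)=\widehat\psi(i\theta)fe_\xi$. Since $\jb z^{-1}\lesssim\jb\theta\lambda^{-m}$, the $H^s$-norms of the left-hand sides are $O(\jb\theta^{\gamma+1}\lambda^s)$, uniformly in $\theta$. Plancherel's theorem and dominated convergence thus show that, in $L^2(\R;H^{-\alpha})$,
\begin{align*}
\lambda^{\gamma m}(G_P+G_{P'})[\varphi_k]&=\bigl((i\vartheta+p)^{-\gamma}+(i\vartheta+p')^{-\gamma}\bigr)\varphi_k+o(\lambda^{-\alpha}),\\
\lambda^{\gamma m+m-r}D[\varphi_k]&=b\,\mathfrak h\,\varphi_k+o(\lambda^{-\alpha}).
\end{align*}
Recall that $\varphi_k$ is supported in $J$, and apply \eqref{eq:plane} to $q'$. We find that the leading term of \eqref{eq:compare}, multiplied by the power of $\lambda$ in \eqref{eq:limit}, tends to $\varsigma$. The remainder terms are $O(\lambda^{-s})$ for every $s\ge0$. Indeed, $\|E_i[\varphi_k]\|_{L^2(\R;Y_i)}\lesssim\|\varphi_k\|_{L^2(\R;H^{-s})}\lesssim\lambda^{-s}$, while $\tn{\varphi_k}+\tn{\varphi_k}'\lesssim1$. This proves \eqref{eq:limit}.

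\emph{Step 4: Conclusion.}
Put $u_k:=\lambda^{\alpha+\gamma m}\varphi_k$. As \eqref{eq:limit} holds along every such sequence, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:diag}
|(C'-C)(u_k,u_k)|\gtrsim\lambda^{r-m}\qquad\forall k\in\cK,
\end{equation}
where $\cK:=\{(\omega,\xi)\in\Z^{1+d}:\lambda>1/\varepsilon,\ |\xi/\lambda-\eta|<\varepsilon,\ |\omega/\lambda^m-\vartheta|<\varepsilon\}$.

Let $s:=\alpha+\gamma m$. We have $\tn\varphi\le\|\varphi\|_{L^2(\R;H^{-s})}$. Moreover, multiplication by $\psi(t)f(x)$ is bounded from the periodic space $L^2(\mathbb T;H^{-s}(\mathbb T^d))$ to $L^2(\R;H^{-s})$. Hence $\tn{\sum_kc_ku_k}^2\lesssim\sum_k|c_k|^2$. In other words, the $u_k$ are the images of the unit vectors under a bounded operator $\ell^2(\cK)\to\cV$.

If $C'-C$ is compact, the left-hand side of \eqref{eq:diag} therefore tends to zero as $\lambda\to\infty$, and so $r<m$. If $C'-C$ is Hilbert--Schmidt, the left-hand side is square-summable over $\cK$. For each large $\xi$ in the open cone $|\xi/\lambda-\eta|<\varepsilon$, the number of admissible values of $\omega$ is comparable to $\lambda^m$. Thus the sum of $|\xi|^{2r-m}$ over the lattice points of this cone converges, which means that $r<(m-d)/2$.
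\end{proof}

\section{Spatiotemporal Whittle--Mat\'ern fields}\label{sec:WM}

\subsection{Identifiable parameters}

Let $\cM$ be a connected $d$-dimensional manifold without boundary which contains $\cO$ as an open subset. Examples are Euclidean domains, $\R^d$ and closed surfaces. Let $\nu$ be a measure on $\cM$ which coincides on $\cO$ with the measure of $\cN$, and set $H:=L^2(\cM,\nu)$. We consider the self-adjoint operator $L=\kappa^2-\nabla\cdot(a\nabla)$ associated with the closure of the form
\[
\int_\cM\bigl(a(\nabla u,\nabla v)+\kappa^2uv\bigr)\rd\nu,\qquad u,v\in C_c^\infty(\cM).
\]
On a Euclidean domain, this corresponds to Dirichlet boundary conditions. The coefficients are measurable, and $a$ is symmetric and positive definite. We assume that $\kappa$, $a$, $a^{-1}$, the density of $\nu$ and its reciprocal are locally bounded.

\begin{definition}
The operator $L$ is \emph{admissible} if it is strictly positive and its coefficients agree on $\cO$ with those of a strictly positive operator $L_0$ of the same form on $\cN$ with smooth coefficients.
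\end{definition}

The second requirement only amounts to smoothness near the compact set $\overline U$. Indeed, one may take for $\cO$ a small neighborhood of $\overline U$, and for $\cN$ the double of a slightly larger compact neighborhood, or $\cM$ itself if $\overline U=\cM$. In particular, the operators of \cite[Section~5]{KW} are admissible whenever their coefficients are smooth near $\overline U$.

We use the following facts from Seeley's construction of complex powers, see \cite{Seeley} and \cite[\S11]{Shubin}. For $\theta\in\R$, we have $L_0^\theta\in\Psi^{2\theta}$ with leading term $a(\xi,\xi)^\theta$, and all terms depend locally on the coefficients. If $a=a'$ on $U$, then $L_0^\theta-(L_0')^\theta$ has order at most $2\theta-2$ on $U$. Its term of that degree is, over $U$,
\begin{equation}\label{eq:seeley}
\theta\,(\kappa^2-\kappa'^2)\,a(\xi,\xi)^{\theta-1}.
\end{equation}

The \emph{Whittle--Mat\'ern models} are given by
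\begin{equation}\label{eq:WM}
A=L^\beta+v\cdot\nabla,\qquad Q=\sigma^2\widetilde L^{-\alpha},\qquad \beta,\gamma,\sigma>0,\quad\alpha\ge0,
\end{equation}
where $L$ and $\widetilde L$ are admissible operators on $H$. The vector field $v$ is divergence-free with respect to $\nu$, satisfies $|v\cdot\xi|^2\lesssim a(\xi,\xi)$, and agrees on $\cO$ with a smooth vector field $v_0$ on $\cN$. If $\beta\le1/2$, we require $v=0$ and take $v_0=0$. In contrast to \cite[Corollary~5.2]{KW}, the operators $L$ and $\widetilde L$ need not have common eigenfunctions.

\begin{lemma}\label{lem:WM}
The model \eqref{eq:WM} satisfies Assumption~\textup{\ref{ass}} with $m=2\beta$ and $P=L_0^\beta-v_0\cdot\nabla$. Moreover, $\chi Q\chi-\sigma^2\chi\widetilde L_0^{-\alpha}\chi$ is smoothing for every $\chi\in C_c^\infty(\cO)$.
\end{lemma}

\begin{proof}
We first show that, for $\theta\in\R$ and $\chi,\chi_1$ as in Assumption~\ref{ass}(ii),
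\begin{equation}\label{eq:powers}
\|L^\theta\chi u-\chi_1L_0^\theta\chi u\|_H\lesssim_s\|u\|_{-s}\qquad\forall u\in C^\infty(\cN),\ s\ge0 .
\end{equation}
The operator $L$ itself satisfies Assumptions~\ref{ass}(i),(ii) and \eqref{eq:coercive} with $P=L_0$. Choose an integer $k\ge0$ with $k>\theta$, and an open set $U_1\supseteq\supp\chi$ such that $\chi_1=1$ near $\overline{U_1}$. We apply Lemma~\ref{lem:local}(b) on $U_1$, with exponent $k-\theta$ and $z=0$, to the function $L^k\chi u=L_0^k\chi u$. This proves \eqref{eq:powers}, and the same holds for $\widetilde L$.

The operator $v\cdot\nabla$ is skew-symmetric on $\mathsf D(L^{1/2})$, and $\|v\cdot\nabla u\|_H\lesssim\|L^{1/2}u\|_H$. For $\beta>1/2$ it is thus a perturbation of $L^\beta$ with relative bound zero. Hence $-A$ generates an analytic semigroup, which is exponentially stable since $\Re(Au,u)_H=(L^\beta u,u)_H\gtrsim\|u\|_H^2$. As $A^*$ extends $L^\beta-v\cdot\nabla$, Assumption~\ref{ass}(ii) follows from \eqref{eq:powers}.

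By \eqref{eq:powers}, the symmetric operator $\chi\widetilde L^{-\alpha}\chi-\chi\widetilde L_0^{-\alpha}\chi$ maps every $H^{-s}$ to $L^2$. By duality and interpolation, it maps $H^{-s/2}$ to $H^{s/2}$, so it is smoothing. Finally, \eqref{eq:powers} gives $\|\widetilde L^{\alpha/2}\chi w\|_H\lesssim\|w\|_\alpha$. Therefore,
\[
|(\chi u,w)|=|(\widetilde L^{-\alpha/2}u,\widetilde L^{\alpha/2}\chi w)_H|\lesssim\|Q^{1/2}u\|_H\|w\|_\alpha,
\]
which is the lower bound in Assumption~\ref{ass}(iii).
\end{proof}

\begin{theorem}\label{thm:WM}
Two models of the form \eqref{eq:WM} induce equivalent measures on $I\times U$ if and only if all of the following conditions hold:
\begin{enumerate}[\normalfont(i),leftmargin=1cm]
\item $(\alpha,\beta,\gamma)=(\alpha',\beta',\gamma')$, and $a=a'$ on $U$;
\item $Q=Q'$ on $U$;
\item $\kappa^2=\kappa'^2$ on $U$, or $d+2\beta<4$;
\item $v=v'$ on $U$, or $2\beta>d+2$.
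\end{enumerate}
They are prediction equivalent if and only if \textup{(i)} holds and $Q'$ is a constant multiple of $Q$ on $U$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main}. The leading terms of $P$ and $P'$ agree over $U$ exactly when $\beta=\beta'$ and $a=a'$ on $U$. This proves the statement on prediction.

For equivalence, the threshold is $\beta-d/2$. The term \eqref{eq:seeley} with $\theta=\beta$ is real, and its degree $2\beta-2$ reaches the threshold if and only if $d+2\beta\ge4$. The advection terms contribute the purely imaginary term $-i(v-v')\cdot\xi$, which cannot cancel it. So (iii) is necessary. If (i) and (iii) hold, then $L_0^\beta-(L_0')^\beta$ has order less than $\beta-d/2$ on $U$. The remaining condition is that $(v_0-v_0')\cdot\nabla$ has order less than $\beta-d/2$ on $U$, and this is (iv).
\end{proof}

\subsection{Rigidity}

It remains to understand condition (ii) of Theorem~\ref{thm:WM}. For $\alpha=0$, it says that $\sigma=\sigma'$. For $\alpha>0$, we can absorb $\sigma$ into $\widetilde L$, and the condition is no longer local.

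If all coefficients of $L$ are smooth on $\cM$, we introduce the Riemannian metric $\mathsf g:=a^{-1}$ and write $\nu=\varrho^2\operatorname{vol}_{\mathsf g}$ with $\varrho>0$. Then
\[
\varrho L\varrho^{-1}=-\Delta_{\mathsf g}+V,\qquad V:=\kappa^2+\varrho^{-1}\Delta_{\mathsf g}\varrho .
\]
When $\nu$ is the Riemannian measure of $\mathsf g$, we simply have $V=\kappa^2$.

\begin{theorem}\label{thm:rigid}
Let $L$ and $L'$ be admissible operators on $\cM$ and $\cM'$. Let $\alpha>0$, and suppose that $L^{-\alpha}=(L')^{-\alpha}$ on $U$.
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
\item We have $a=a'$ and $\kappa^2=\kappa'^2$ on $U$.
\item If $\alpha\notin\N$, then $\Phi(L)=\Phi(L')$ on $U$ for every bounded Borel function $\Phi$.
\item Suppose that $\alpha\notin\N$ and $d\ge2$, that all coefficients are smooth, and that $\mathsf g$ and $\mathsf g'$ are complete. Then there is an isometry $\iota\colon(\cM,\mathsf g)\to(\cM',\mathsf g')$ which is the identity on $U$ and satisfies $V=V'\circ\iota$.
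\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:WM}, $L_0^{-\alpha}-(L_0')^{-\alpha}$ is flat. Compare the leading terms, and then use \eqref{eq:seeley}.

(b) We follow the method of \cite{FGKU}, using Davies--Gaffney bounds as in \cite{CO}. Let $f,h\in C_c^\infty(U)$ have disjoint supports. Choose a real $\phi\in C_c^\infty(\cO)$ which equals one on $\supp h$ and vanishes on $\supp f$. For $\rho>0$, the Cauchy--Schwarz inequality for the form $a$ gives
\[
\partial_t\|e^{\rho\phi}e^{-tL}f\|_H^2\le2c_1\rho^2\|e^{\rho\phi}e^{-tL}f\|_H^2,\qquad c_1:=\sup a(\nabla\phi,\nabla\phi).
\]
Hence $|(e^{-tL}f,h)_H|\lesssim e^{-\rho+c_1\rho^2t}$. We optimize over $\rho$ and use the strict positivity of $L$ to obtain
\[
|(e^{-tL}f,h)_H|\lesssim e^{-c_2(t+1/t)}
\]
for some $c_2>0$. The same bound holds with $L^kf$ in place of $f$. We may therefore integrate by parts $k$ times:
\begin{align*}
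(L^{-\alpha}L^kf,h)_H
&=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}(-\partial_t)^k(e^{-tL}f,h)_H\rd t\\
&=\frac1{\Gamma(\alpha-k)}\int_0^\infty t^{\alpha-k-1}(e^{-tL}f,h)_H\rd t .
\end{align*}

By (a), $L^kf=(L')^kf\in C_c^\infty(U)$, so the left-hand side is the same for $L$ and $L'$. Since $\alpha\notin\N$, the factor $1/\Gamma(\alpha-k)$ is not zero. Thus $w(t):=(e^{-tL}f,h)_H-(e^{-tL'}f,h)_{H'}$ satisfies
\[
\int_0^\infty s^k\,s^{-\alpha-1}w(1/s)\rd s=0\qquad\forall k\in\N_0 .
\]
The function $s^{-\alpha-1}w(1/s)$ is integrable on $(0,\infty)$ and decays exponentially. Its Fourier transform is holomorphic in a strip, and all derivatives vanish at the origin. Hence $w=0$.

By interior elliptic regularity, both heat kernels are smooth on $\cO\times\cO$. They agree on $U\times U$ away from the diagonal, and so they agree on all of $U\times U$. By uniqueness of the Laplace transform, the spectral measures of $L$ and $L'$ coincide for all $f,h\in C_c^\infty(U)$.

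(c) We use the following case of \cite[Theorem~1.1]{SS}. Consider two complete connected Riemannian manifolds with smooth real potentials and a common non-empty open subset $U$. Suppose that, for every source $F\in C_c^\infty((0,\infty)\times U)$, the two solutions of
\[
(\partial_t^2-\Delta_{\mathsf g}+V)u=F,\qquad u(0)=\partial_tu(0)=0,
\]
agree on $(0,\infty)\times U$. Then an isometry as in (c) exists.

In our situation, the solution is
\[
u(t)=\varrho\int_0^tL^{-1/2}\sin\bigl((t-s)L^{1/2}\bigr)\varrho^{-1}F(s)\rd s .
\]
By (a) we have $\varrho=\varrho'$ on $U$. By (b), the two solutions thus agree on $(0,\infty)\times U$.
\end{proof}

Combined with Theorem~\ref{thm:recover}, this shows that for $\alpha\notin\N_0$ the heat kernel of $\widetilde L$ on $U\times U$ is almost surely determined by a single path, whatever the drift. In the setting of part (c), so are the manifold and the potential. For the model of \cite{LBBKR}, where drift and noise are built from one operator, we obtain the following.

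\begin{corollary}\label{cor:DEMF}
Consider two models with $A=cL^\beta$ and $Q=L^{-\alpha}$, where $L$ is admissible and $\alpha,\beta,\gamma,c>0$.
\begin{enumerate}[\normalfont(a),leftmargin=1cm]
\item The measures $\mu$ and $\mu'$ are equivalent if and only if $(\alpha,\beta,\gamma,c)=(\alpha',\beta',\gamma',c')$ and $L^{-\alpha}=(L')^{-\alpha}$ on $U$.
\item If $\alpha\notin\N$, then $\mu$ and $\mu'$ are either equal or mutually singular. They are prediction equivalent only if $C'$ is a constant multiple of $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:WM}, applied with $c^{1/\beta}L$ in the drift, and Theorem~\ref{thm:rigid}(a). Suppose that $\alpha\notin\N$ and that the conditions in (a) hold. The covariances are obtained by applying the same functions to $L$ and $L'$, so $C=C'$ by Theorem~\ref{thm:rigid}(b).

If the measures are prediction equivalent, then $\alpha=\alpha'$ and $Q'=c_*Q$ on $U$. The model $(A',Q'/c_*)$ is again of the present form, with $L'$ replaced by $c_*^{1/\alpha}L'$. By Theorems~\ref{thm:WM} and~\ref{thm:rigid}(a), it satisfies the conditions in (a). Hence $C'=c_*C$.
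\end{proof}

\subsection{Examples}

\begin{example}[Constant coefficients]
On $\R^d$ or on a closed manifold, let $A=c(\kappa^2-\Delta)^\beta$ and $Q=\sigma^2(\kappa^2-\Delta)^{-\alpha}$ with constant $\kappa>0$. If $\alpha>0$, then all six parameters $\alpha,\beta,\gamma,c,\sigma,\kappa$ are microergodic in every dimension. If $\alpha=0$, the same holds for all parameters but $\kappa$, which is microergodic if and only if $d+2\beta\ge4$.
\end{example}

\begin{example}[Boundaries]\label{ex:boundary}
In computations, $\R^d$ is commonly replaced by a large bounded domain $\cM\supseteq\overline\cO$. Let $L$ and $L'$ be the realizations of $\kappa^2-\Delta$ on $\cM$ and on $\R^d$, and take all parameters of the previous example to be the same for both. For $\alpha=0$, the measures are equivalent. For $\alpha>0$, they are mutually singular, no matter how large $\cM$ is.

Indeed, let $0\le f\in C_c^\infty(U)$ with $f\ne0$. Then $(e^{-tL}f,f)_H\le(e^{-tL'}f,f)_{H'}$ by domain monotonicity. The inequality is strict for large $t$, since the right-hand side is of order $t^{-d/2}e^{-\kappa^2t}$ and the left-hand side decays at a larger exponential rate. Integration against $t^{\alpha-1}$ shows that $Q\ne Q'$ on $U$.

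For $\alpha\notin\N_0$, the window even determines the domain. Suppose that two bounded connected Lipschitz domains $\cM,\cM'$ give equivalent measures. By Theorem~\ref{thm:rigid}(b), their positive normalized ground states agree on $U$. By analyticity, they agree on a component of $\cM\cap\cM'$. Each ground state is positive inside its domain and vanishes continuously on its boundary. The component therefore has no boundary point in $\cM$ or in $\cM'$, and so $\cM=\cM'$.
\end{example}

\begin{example}[Failure of rigidity for $\alpha=1$]
Let $\cM$ be closed, let $\overline\cO\ne\cM$, and let $L$ have smooth coefficients. Choose a smooth function $w\ge1$ with $w=1$ on $\cO$ and $w\not\equiv1$. Set $\nu':=w\nu$, $a':=a/w$ and $\kappa'^2:=\kappa^2/w$. The bilinear form does not change, and so $L^{-1}=(L')^{-1}$ on $U$. By Corollary~\ref{cor:DEMF}(a), the two models with $\alpha=1$ and the same $\beta,\gamma,c$ induce equivalent measures. However, the Rayleigh quotient shows that the first eigenvalue of $L'$ is strictly smaller than that of $L$. Since ground states are positive, the heat kernels differ on $U\times U$. The restriction $\alpha\notin\N$ in Theorem~\ref{thm:rigid}(b) thus cannot be dropped.
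\end{example}

\begin{remark}
Theorem~\ref{thm:rigid} is a uniqueness statement, and we make no claim about rates for recovering coefficients outside $U$. Windows which touch the boundary of the domain, or on which the coefficients are not smooth, are not covered by our results.
\end{remark}

\appendix

\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:flat}}]
(a) By pseudolocality, $F$ is flat if and only if $F\chi$ is smoothing for every $\chi\in C_c^\infty(U)$. In that case $BF\chi$ is smoothing for every pseudodifferential operator $B$. So is $FB\chi=F\chi_1B\chi+F(1-\chi_1)B\chi$, where $\chi_1\in C_c^\infty(U)$ equals one near $\supp\chi$.

(b) By a partition of unity, the operator is, up to a smoothing operator, a finite sum of operators given in charts by
\[
u\mapsto\chi(x)\iint e^{i(x-y)\cdot\xi}\,b(y,\xi)\,u(y)\rd y\rd\xi .
\]
Here the symbol $b$ depends on the integration variable $y$. Each of its terms is a sum of derivatives of terms of the usual symbol that have at least the same degree. Hence the finitely many terms of $b$ of degree greater than $r$ vanish for $y\in U$. We cut these terms off near $\xi=0$ and collect the resulting operators in $F$. Then $F$ annihilates $C_c^\infty(U)$, and the rest lies in $\Psi^r$.

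(c) Apply (b) with $r=-2s$.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:classes}}]
The weight $(|z|+2^{km})^\theta2^{kr}$ changes by a factor of at most $2^{(m|\theta|+|r|)|j-k|}$ when $k$ is replaced by $j$. This gives the rule for products, and Schur's test gives (b). The inclusion in (a) follows from $|z|+2^{km}\ge2^{km}$.

An operator in $\Psi^r$ is bounded from $H^{s+r}$ to $H^s$ for every $s\in\R$. Taking $s$ large with either sign shows that it belongs to $\sS(0,r)$. The claim for $(z+\Lambda^m)^\theta$ follows from $|z+w|\eqsim|z|+w$ for $z\in\C_+$ and $w\ge1$.

It remains to treat $z+P$, which lies in $\sS(1,0)$. By \eqref{eq:coercive} and the bound $|(Pu,u)|\lesssim\|u\|_{m/2}^2$, the numbers $(Pu,u)$ lie in a sector of half-angle less than $\pi/2$. Consequently,
\[
|((z+P)u,u)|\gtrsim|z|\,\|u\|_0^2+\|u\|_{m/2}^2\qquad\forall z\in\C_+,
\]
and the same holds for the adjoint. By ellipticity, $z+P\colon H^{s+m}\to H^s$ is thus invertible for all $s$. On $L^2$ we have $\|R(z)\|\lesssim\jb z^{-1}$ and $\|PR(z)\|\lesssim1$. For $l\in\Z$, the isomorphism $P^l\colon H^{lm}\to L^2$ commutes with $R(z)$. Hence
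\[
\|R(z)\|_{H^{lm}\to H^{lm}}\lesssim_l\jb z^{-1},\qquad\|R(z)\|_{H^{lm}\to H^{(l+1)m}}\lesssim_l1 .
\]
These bounds imply that $R\in\sS(-1,0)$, so that $R^n\in\sS(-n,0)$. Formula \eqref{eq:I}, with $-\theta$ in place of $\gamma$, now gives $(z+P)^\theta\in\sS(\theta,0)$ for $\theta<0$. For $\theta\ge0$, write $(z+P)^\theta=(z+P)^k(z+P)^{\theta-k}$ with an integer $k>\theta$.
\end{proof}

\end{document}
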